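\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cEnd}{{\mathcal E}nd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Reye congruences and non-classical Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-classical Enriques surface contains a smooth rational
curve if and only if it is the minimal resolution of a Reye congruence.
We also determine which of its Fano models lie on a quadric.
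\end{abstract}

\maketitle

\section{Introduction}

An Enriques surface is \emph{nodal} if it contains a smooth rational curve.
The oldest examples are the Reye congruences, which parametrize the lines of
$\mathbb P^3$ lying on a pencil of quadrics from a given web.
Cossec \cite{C} proved that a general nodal Enriques surface in
characteristic $\ne2$ is of this form. The problem of removing the generality
assumption was studied by Dolgachev and Reider \cite{DR} and by Conte and
Verra \cite{CV}. Martin, Mezzedimi and Veniani \cite{MMV} solved it for all
classical Enriques surfaces, those with $K_X\ne0$. An account of Reye
congruences, including characteristic 2, is given in \cite{DK}.
Here we solve the problem for the remaining Enriques surfaces, those with
$K_X=0$, with no generality assumption. They exist only in characteristic 2,
and there the congruence has the following description.

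Let $k$ be an algebraically closed field of characteristic 2 and $V$ a
$k$-vector space of dimension 4. Let $G\subset\mathbb P^5$ be the
Grassmannian of 2-dimensional subspaces of $V$, with its tautological sequence
$$
0\to S\to V\otimes\cO_G\to Q\to0,\qquad \textstyle\bigwedge^2Q=\cO_G(1).
$$
A \emph{Reye datum} is a homogeneous quadratic map $\kappa:V\to\bigwedge^2V$
such that
\begin{equation}\label{eq:datum}
\kappa(x+y)=\kappa(x)+\kappa(y)+\eta\,x\wedge y
\end{equation}
for a constant $\eta\in k$. If $x,y$ are local sections of $S$, then
$x\wedge y$ maps to zero in $\bigwedge^2Q$. Thus $\kappa$ induces a
homomorphism
$$
\sigma_\kappa:F^*S\to\cO_G(1),
$$
where $F$ is the absolute Frobenius morphism. We call its zero scheme
$R(\kappa)\subset G$ a \emph{Reye congruence} if it is a surface with at most
rational double points. Every such surface is a flat limit of Reye
congruences of webs of quadrics in characteristic 0
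(Proposition \ref{prop:lift}).

\begin{thm}\label{thm:main}
A smooth projective surface $X$ over $k$ is a nodal non-classical Enriques
surface if and only if it is the minimal resolution of a Reye congruence
$R(\kappa)$. In that case $X$ is ordinary if $\eta\ne0$, and supersingular if
$\eta=0$.
\end{thm}

\begin{rem}
For $0\ne p\in\bigwedge^2V^\vee$, the quadratic form $p\circ\kappa$ has polar
form $\eta p$. If $\eta\ne0$, it is a product of two linear forms exactly when
$p$ has rank 2 and $p\circ\kappa$ vanishes on $\ker p$. So $R(\kappa)$ is then
the set of reducible quadrics in a 5-dimensional linear system, which is one
of the classical descriptions of a Reye congruence.
\end{rem}

A \emph{Fano polarization} of an Enriques surface is a nef class $H$ such that
$(H^2)=10$ and $|(H,f)|\ge3$ for every numerically non-trivial $f$ with
$(f^2)=0$. The image of $X$ in $\mathbb P^5$ under $|H|$ is the
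\emph{Fano model}. A \emph{nodal cycle} is an effective divisor $D$ with
$(D^2)=-2$ and $H^1(\cO_D)=0$. Its components are smooth rational curves.
We will see that a nodal non-classical Enriques surface always has a Fano
polarization which is congruent modulo 2 to a nodal cycle
(Proposition \ref{prop:polarization}). The existence of $\kappa$ in
Theorem \ref{thm:main} is therefore a consequence of the next result, whose
counterpart for complex surfaces goes back to \cite{DR} and \cite{CV}.

\begin{thm}\label{thm:Fano}
Let $H$ be a Fano polarization of a non-classical Enriques surface $X$.
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $H\equiv D \bmod 2\Pic(X)$ for a nodal cycle $D$.
\item[(ii)] The Fano model is a Reye congruence
$R(\kappa)\subset G\subset\mathbb P^5$, and $X$ is its minimal resolution.
\item[(iii)] The Fano model lies on a quadric.
\end{enumerate}
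\end{thm}

As in \cite{DR}, the map to $G$ is given by a rank 2 bundle $E$ with
$(c_1^2)=10$ and $c_2=3$. We obtain $E$ from the existence theorem of Kim
\cite{K} and Yoshioka \cite{Y} by elementary transformations along rational
curves. The Reye datum comes from a feature of non-classical surfaces:
$H^1(\cO_X)\ne0$ while $\Ext^1(E,E)=0$, so $\cEnd(E)/\cO_X$ has a non-zero
section $\phi$. We take $\kappa(x)=x\wedge\phi(x)$.

\subsection{Preliminaries}
Unless stated otherwise, $X$ is a non-classical Enriques surface over $k$.
By \cite{BM}, these are the smooth connected projective surfaces with
$\omega_X\cong\cO_X$ and $\chi(\cO_X)=1$. We have $\dim H^1(\cO_X)=1$.
The surface is \emph{ordinary} if Frobenius acts bijectively on this space,
and \emph{supersingular} if it acts by zero.

We use the following standard facts from \cite{CD} and \cite{CDL}.
\begin{enumerate}
\item[(a)] $\Pic(X)$ is the even unimodular lattice of signature $(1,9)$.
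Its isometry group is transitive on vectors of square $-2$. It contains
isotropic vectors $f_1,\dots,f_{10}$ with $(f_i,f_j)=1$ for $i\ne j$, and
their sum is divisible by 3. If $(B^2)>0$, there is an isotropic $f$ with
$0<(B,f)\le\sqrt{(B^2)}$.
\item[(b)] If $B$ is nef and $(B^2)>0$, then $h^0(\cO_X(B))=(B^2)/2+1$.
If $B\ne0$, $(B^2)=0$, and $|B|$ is non-empty without fixed component, then
$B$ is a multiple of the fibre class of a genus one fibration, and is
divisible by 2.
\item[(c)] For a Fano polarization $H$, the system $|H|$ defines a birational
morphism onto a normal surface of degree 10 in $\mathbb P^5$ with at most
rational double points.
\end{enumerate}
Fact (c) is needed only for the implication (iii) $\Rightarrow$ (i) of
Theorem \ref{thm:Fano}.

For a simple sheaf $E$ of rank $r$, Serre duality gives $\chi(E,E)\le2$.
By Riemann--Roch this reads
\begin{equation}\label{eq:Bogomolov}
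(c_1(E)^2)-2r\ch_2(E)-r^2\ge-2,
\end{equation}
with equality if and only if $\Ext^1(E,E)=0$.
By a \emph{spherical bundle} we mean a simple locally free sheaf of rank 2
for which equality holds, that is, $4c_2(E)-(c_1(E)^2)=2$.
The following is due to Yoshioka. Part (2) was proved for classical surfaces
by Kim \cite{K}.

\begin{prop}[{\cite[Thm.~1.3, Lem.~1.7, Prop.~1.8]{Y}}]\label{prop:Y}
\begin{enumerate}
\item[(1)] A spherical bundle is $\mu$-stable for every ample divisor.
\item[(2)] A class $L\in\Pic(X)$ is the first Chern class of a spherical
bundle if and only if it is congruent modulo 2 to a nodal cycle.
\end{enumerate}
\end{prop}

We also use slopes $\mu_H$ for a nef and big class $H$. Harder--Narasimhan
and Jordan--H\"older filtrations by saturated subsheaves exist as usual, and a
$\mu_H$-stable torsion free sheaf is simple. Passing to the limit in
Proposition \ref{prop:Y} (1), we see that a spherical bundle is
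$\mu_H$-semistable.

\begin{lem}\label{lem:degree}
Let $H$ be a Fano polarization and $B\in\Pic(X)$.
\begin{enumerate}
\item[(1)] If $0\le(B,H)\le5$, then $(B^2)\le0$.
\item[(2)] If $h^0(\cO_X(B))\ge2$, then $(B,H)\ge6$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise the Hodge index theorem gives $(B^2)=2$ and $(B,H)=5$.
By (a) there is an isotropic $f$ with $(B,f)=1$. Both $f$ and $B-f$ are
isotropic and have product 1 with $B$, so they lie in the closure of the
positive cone. Then $(B,H)=(f,H)+(B-f,H)\ge6$, a contradiction.

(2) As $H$ is nef, we may replace $B$ by its moving part. If $(B^2)>0$, apply
(1). If $(B^2)=0$, then $B$ is twice a non-zero isotropic class by (b).
\end{proof}

Let $E$ be a rank 2 bundle on a $k$-scheme $T$. For a local endomorphism
$\phi$ of $E$, the map $x\mapsto x\wedge\phi(x)$ is a quadratic form with
values in $\det E$. A computation in a local frame shows that this gives an
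isomorphism
\begin{equation}\label{eq:forms}
\cEnd(E)/\cO_T\;\cong\;\{\text{quadratic forms } E\to\det E\},
\end{equation}
and that the polar form of $x\wedge\phi(x)$ is $\tr(\phi)\,x\wedge y$.
The trace is well defined on $\cEnd(E)/\cO_T$ because the characteristic is 2.

\begin{lem}\label{lem:forms}
\begin{enumerate}
\item[(1)] On $G$, neither $S$ nor $Q$ carries a non-zero quadratic form with
values in its determinant. In particular $\Hom(F^*S,\cO_G(n))=0$ for $n\le-1$.
\item[(2)] Let $E$ be a spherical bundle on $X$. Then
$H^0(\cEnd(E)/\cO_X)$ has dimension 1. A generator has non-zero trace if and
only if $X$ is ordinary.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The bundles $S$ and $Q$ are simple and $H^1(\cO_G)=0$, so the first claim
follows from \eqref{eq:forms}. A homomorphism $F^*S\to\cO_G(-1)=\det S$ is a
quadratic form on $S$ with zero polar form. This gives the second claim for
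$n=-1$, and hence for all $n\le-1$.

(2) Since $\Hom(E,E)=k$ and $\Ext^1(E,E)=0$, the connecting map
$$
H^0(\cEnd(E)/\cO_X)\to H^1(\cO_X)
$$
is bijective. Represent a generator by local endomorphisms $\phi_i$, and let
$\eta\in k$ be their common trace. The cocycle $a_{ij}=\phi_i-\phi_j$
represents a generator $a$ of $H^1(\cO_X)$. We have
$$
\det\phi_i=\det(\phi_j+a_{ij})=\det\phi_j+\eta a_{ij}+a_{ij}^2 .
$$
Therefore $F^*a=\eta a$.
\end{proof}

On $G$ we put $\alpha=c_2(S^\vee)$ and $\beta=c_2(Q)$. These are the classes
of the two families of planes. They form a basis of the group of cycle classes
of codimension 2, and
$$
c_1(\cO_G(1))^2=\alpha+\beta,\quad \alpha^2=\beta^2=1,\quad\alpha\beta=0,
\quad c_2(T_G)=7(\alpha+\beta).
$$
The homomorphism $\sigma_\kappa$ is a section of $(F^*S^\vee)(1)$, and
\begin{equation}\label{eq:class}
\det\bigl((F^*S^\vee)(1)\bigr)=\cO_G(4)=\omega_G^{-1},\qquad
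c_2\bigl((F^*S^\vee)(1)\bigr)=4\alpha+3(\alpha+\beta)=7\alpha+3\beta .
\end{equation}
So if $\dim R(\kappa)=2$, then $R(\kappa)$ is a local complete intersection of
class $7\alpha+3\beta$ with trivial dualizing sheaf.

The last lemma is a case of the double point formula.

\begin{lem}\label{lem:double}
Let $M$ be a smooth projective fourfold, and let $Z\subset M$ be a local
complete intersection surface with $\omega_Z\cong\cO_Z$. Then
$$
12\chi(\cO_Z)=c_2(T_M)\cdot Z-Z^2 .
$$
\end{lem}

\begin{proof}
Let $N$ be the normal bundle and $T=T_M|_Z-N$ the virtual tangent bundle.
As $c_1(T)=0$, we have $c_2(T)=c_2(T_M|_Z)-c_2(N)$. Now apply Riemann--Roch
for local complete intersections \cite[\S18.3]{F} and the self-intersection
formula.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:Fano}}

\begin{lem}\label{lem:reflection}
Let $E$ be a spherical bundle and $C$ a smooth rational curve such that
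$(c_1(E),C)$ is odd. Then there is a spherical bundle $E'$ with
$c_1(E')=c_1(E)-C$.
\end{lem}

\begin{proof}
Let $s$ be an equation of $C$. We first show that
\begin{equation}\label{eq:hom}
\Hom(E,E(C))=k\,s .
\end{equation}
Suppose that $\psi\in\Hom(E,E(C))$ is not a multiple of $s$.
Since $H^0(\cO_X(2C))=k\,s^2$, the expression $\det(\psi-cs)/s^2$ is a monic
quadratic polynomial in $c$ with coefficients in $k$. Taking a root $c$, we
may assume that $\psi$ has rank 1. Its image is of the form $I_W(A)$ with $W$
finite, and it is both a quotient of $E$ and a subsheaf of $E(C)$.
Put $B=2A-c_1(E)$. Proposition \ref{prop:Y} (1) gives
$$
0<(B,h)<2(C,h)
$$
for every ample class $h$. Hence $B$ and $2C-B$ lie in the closed cone of
curves. A curve of negative self-intersection spans an extremal ray of that
cone, and $C$ is primitive, so $B=C$. Then $(c_1(E),C)$ is even, contrary to
the hypothesis. This proves \eqref{eq:hom}.

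Consider the exact sequence
$$
H^1(\cEnd(E))\to H^1(\cEnd(E)|_C)\to H^2(\cEnd(E)(-C))\to H^2(\cEnd(E)).
$$
The first group is zero, and the last map is bijective by \eqref{eq:hom} and
Serre duality. So $H^1(\cEnd(E)|_C)=0$. As the degree of $E|_C$ is odd, we get
$E|_C\cong\cO_C(a)\oplus\cO_C(a+1)$ for some $a$.

Let $E'$ be the kernel of $E\to\cO_C(a)$. It is locally free, with
$c_1(E')=c_1(E)-C$ and $c_2(E')=c_2(E)-(a+1)$. Thus
$$
4c_2(E')-(c_1(E')^2)=2-4(a+1)+2(2a+1)+2=2 .
$$
The inclusions $E(-C)\subset E'\subset E$ embed $\Hom(E',E')$ in
$\Hom(E(-C),E)$, which has dimension 1 by \eqref{eq:hom}. So $E'$ is simple.
\end{proof}

\begin{prop}\label{prop:polarization}
If $X$ is nodal, it has a Fano polarization which is congruent modulo 2 to a
nodal cycle.
\end{prop}

\begin{proof}
Let $\Delta\subset\Pic(X)$ be the set of first Chern classes of spherical
bundles. It is stable under translation by $2\Pic(X)$. By
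Lemma \ref{lem:reflection}, it is then stable under the reflection
$L\mapsto L+(L,C)C$ in any smooth rational curve $C$. Let $W_X$ be the group
generated by these reflections.

Put $h=(f_1+\dots+f_{10})/3$, with $f_i$ as in (a). Then $(h^2)=10$ and
$(h,f_i)=3$. A non-zero isotropic vector $f$ with $(h,f)>0$ satisfies
$(f,f_i)\ge1$ unless it is proportional to $f_i$. Hence $(h,f)\ge3$.
The vector $h-2f_1$ has square $-2$. After applying an isometry, we may
therefore assume that it is the class of a smooth rational curve on $X$.
Proposition \ref{prop:Y} (2) now gives $\pm h\in\Delta$.

One of $\pm h$ lies in the positive cone, and an element of $W_X$ carries it
to a nef class $H$. This is a Fano polarization belonging to $\Delta$. We
conclude by Proposition \ref{prop:Y} (2).
\end{proof}

The first part of the next proof is an argument of Reider type \cite{R}.

\begin{prop}\label{prop:generated}
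Let $E$ be a spherical bundle such that $H=c_1(E)$ is a Fano polarization, and
put $V=H^0(E)$.
\begin{enumerate}
\item[(1)] $E$ is globally generated and $\dim V=4$.
\item[(2)] The map $\bigwedge^2V\to H^0(\cO_X(H))$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $c_2(E)=3$, $\ch_2(E)=2$ and $\chi(E)=4$. The bundle $E$ is
$\mu_H$-semistable of slope 5, so $H^2(E)=0$. Let $E'$ be the kernel of a
surjection $E\to k_x$, where $x\in X$. It suffices to prove that $H^1(E')=0$
for every such $E'$. Indeed, this gives both $H^1(E)=0$ and the surjectivity
of $H^0(E)\to k_x$.

If $H^1(E')\ne0$, Serre duality provides a non-split extension
\begin{equation}\label{eq:extension}
0\to\cO_X\to P\to E'\to0 .
\end{equation}
The sheaf $P$ is torsion free of rank 3, with $c_1(P)=H$ and $\ch_2(P)=1$.
Filter $P$ so that the successive quotients are torsion free and
$\mu_H$-stable, with non-increasing slopes. Since $\cO_X$ and $E'$ are
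semistable of slopes 0 and 5, all these slopes lie in $[0,5]$.

The sheaf $P$ itself is not stable, because the left side of
\eqref{eq:Bogomolov} is $-5$ for $P$. A factor of rank 1 has the form
$I_W(B)$, and Lemma \ref{lem:degree} (1) gives
$\ch_2(I_W(B))\le(B^2)/2\le0$. As $\ch_2(P)=1$, there cannot be three such
factors. So there is one factor $I_W(B)$ and one stable factor of rank 2.
Applying \eqref{eq:Bogomolov} to the latter, we obtain
$$
1=\ch_2(P)\le\frac{((H-B)^2)-2}{4}+\frac{(B^2)}2
=2-\frac{(B,H)}2+\frac{3(B^2)}4 .
$$
This excludes $(B^2)\le-2$. Hence $(B^2)=0$ and $0\le(B,H)\le2$, which forces
$B=0$.

The factor $I_W$ then has the smaller slope, so it is a quotient of $P$.
Since $\Hom(E',I_W)=0$, the composite $\cO_X\to P\to I_W$ is non-zero.
Thus $W=\emptyset$ and \eqref{eq:extension} splits, a contradiction.

(2) Both spaces have dimension 6. Suppose that $0\ne\omega\in\bigwedge^2V$
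lies in the kernel. If $\omega=x\wedge y$, then $x$ and $y$ are sections of a
rank 1 subsheaf of $E$. Its slope is at least 6 by
Lemma \ref{lem:degree} (2), which contradicts semistability.

Otherwise $\omega$ is a symplectic form on $V^\vee$, and
$E^\vee\subset V^\vee\otimes\cO_X$ is a Lagrangian subbundle. The quotient is
then isomorphic to $E$, so $c(E^\vee)c(E)=1$. This gives
$2c_2(E)=(c_1(E)^2)$, that is, $6=10$.
\end{proof}

\begin{prop}\label{prop:Reye}
In the situation of Proposition \ref{prop:generated}, let $g:X\to G$ be the
morphism defined by $V\otimes\cO_X\to E$. Then $g(X)$ is a Reye congruence
$R(\kappa)$, and $g:X\to R(\kappa)$ is its minimal resolution.
\end{prop}

\begin{proof}
Let $\phi$ generate $H^0(\cEnd(E)/\cO_X)$, and put $\eta=\tr\phi$. We define
$$
\kappa:V\to H^0(\det E)\cong\textstyle\bigwedge^2V,\qquad
\kappa(x)=x\wedge\phi(x).
$$
This map satisfies \eqref{eq:datum}. It is non-zero by \eqref{eq:forms},
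because $V$ generates $E$. If $x\in V$ vanishes at a point of $X$, so does
$x\wedge\phi(x)$. Hence $g(X)\subset R(\kappa)$.

We have $g^*\beta=c_2(E)=3$ and $g^*(\alpha+\beta)=(H^2)=10$. Therefore
$$
g_*[X]=7\alpha+3\beta .
$$
Since 7 and 3 are coprime, $g$ is birational onto its image.

We claim that $\dim R(\kappa)=2$. Suppose first that $\sigma_\kappa=0$.
Then \eqref{eq:datum} shows that the quadratic form
$V\otimes\cO_G\to\bigwedge^2Q$ given by $\kappa$ factors through $Q$.
By Lemma \ref{lem:forms} (1) it vanishes, so $\kappa=0$, which is false.

Suppose next that $\sigma_\kappa\ne0$ vanishes along a divisor. Let
$Y\in|\cO_G(c)|$ be the divisorial part of its zero scheme. Dividing by the
equation of $Y$ gives a homomorphism $\sigma':F^*S\to\cO_G(1-c)$ whose zero
scheme has codimension at least 2. Lemma \ref{lem:forms} (1) forces $c=1$.
By Proposition \ref{prop:generated} (2), $g(X)$ lies in no hyperplane, so it
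is a component of the zero scheme of $\sigma'$. That scheme has class
$c_2(F^*S^\vee)=4\alpha$ and degree 4, whereas $g(X)$ has degree 10. This
proves the claim.

By \eqref{eq:class}, $Z=R(\kappa)$ has the same class as $g(X)$. So $Z$ is
irreducible and generically reduced. Being Cohen--Macaulay, it is reduced, and
$Z=g(X)$ as schemes.

Let $\nu:Z'\to Z$ be the normalization. The morphism $X\to Z'$ contracts
exactly the curves orthogonal to $H$. They are $(-2)$-curves and form a
negative definite configuration. By \cite{A}, $Z'$ has at most rational double
points, and $\omega_{Z'}\cong\cO_{Z'}$. Since $\omega_Z\cong\cO_Z$, duality
for $\nu$ identifies the conductor ideal
${\mathcal H}om(\nu_*\cO_{Z'},\cO_Z)\subset\cO_Z$ with $\nu_*\omega_{Z'}$.
Thus the conductor has a non-zero global section. This section is a constant,
because $Z$ is integral and projective. Hence $\nu$ is an isomorphism.
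\end{proof}

\begin{lem}\label{lem:converse}
A globally generated rank 2 bundle $E$ on $X$ with $(c_1(E)^2)=10$ and
$c_2(E)=3$ is spherical.
\end{lem}

\begin{proof}
The class $H=c_1(E)$ is nef and big. It is enough to show that $E$ is
$\mu_H$-stable. If it is not, it has a quotient $I_W(B)$ with $(B,H)\le5$, and
\begin{equation}\label{eq:c2}
3=(B,H)-(B^2)+\deg W .
\end{equation}
The sheaf $I_W(B)$ is globally generated. So $B$ is nef, and
$(B^2)\in\{0,2\}$ by the Hodge index theorem.

Assume that $(B^2)=0$. Two general sections of $I_W(B)$ have no common
component, and hence no common zero. Thus $W=\emptyset$. The class $B$ is
divisible by 2 by (b), so the right side of \eqref{eq:c2} is even.

Assume that $(B^2)=2$. Then $(B,H)=5$ by the Hodge index theorem, and
$h^0(\cO_X(B))=2$. So $W$ is the base scheme of the pencil $|B|$, and has
degree 2. The right side of \eqref{eq:c2} is then 5. Both cases are impossible.
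\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fano}]
Assume (i). Proposition \ref{prop:Y} (2) gives a spherical bundle $E$ with
$c_1(E)=H$. By Proposition \ref{prop:generated} (2), the composite
$X\to G\subset\mathbb P^5$ is the morphism defined by $|H|$. So (ii) follows
from Proposition \ref{prop:Reye}. Condition (ii) implies (iii), because $G$ is
a quadric.

Assume (iii). Let $Z$ be the Fano model and $T\supset Z$ a quadric. By (c),
$Z$ is a local complete intersection with $\omega_Z\cong\cO_Z$ and
$\chi(\cO_Z)=1$. As $Z$ spans $\mathbb P^5$, the quadric $T$ has rank at
least 3.

Suppose that $T$ has rank 3 or 4. Its equation is $x_0x_1=x_2x_3$, where
$x_3=x_2$ in the first case. Let $A$ be the moving part of the pencil spanned
by $x_0$ and $x_2$ on $X$, and let $A_0\in|A|$ be the divisor of zeros of
$x_0/x_2=x_3/x_1$. Both $x_0$ and $x_3$ vanish on $A_0$, so
$h^0(\cO_X(H-A))\ge2$. Lemma \ref{lem:degree} (2) gives
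$10=(A,H)+(H-A,H)\ge12$, which is absurd.

Suppose that $T$ has rank 5. It is a cone with vertex a point $v$ over a
smooth quadric threefold $T_0$. The blow-up $M$ of $T$ at $v$ is a
$\mathbb P^1$-bundle over $T_0$. Let $e$ be the exceptional divisor, write $H$
also for the hyperplane class of $T$, and let $h=H-e$ be the pull-back of the
hyperplane class of $T_0$. Then
$$
He=0,\qquad H^4=2,\qquad e^4=-2,\qquad
c_2(T_M)=4h^2+3h(H+e)=h^2+6hH .
$$
The classes $H^2$ and $e^2$ span the rational cycle classes of codimension 2.
Let $m\in\{0,1,2\}$ be the multiplicity of $Z$ at $v$, and let $Z_1\subset M$
be the strict transform of $Z$. We have
$$
H^2Z_1=hHZ_1=10,\qquad e^2Z_1=-m,\qquad h^2Z_1=10-m .
$$
On $T_0$ the class $h^2$ is twice the class of a line, so $m$ is even. Thus
$Z_1$ is either $Z$ or the blow-up of a rational double point of $Z$. In both
cases it has at most rational double points, trivial dualizing sheaf and
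$\chi(\cO_{Z_1})=1$. Lemma \ref{lem:double} gives $Z_1^2=58-m$. On the other
hand, $Z_1$ has class $5H^2+\frac m2e^2$, so $Z_1^2=50-m^2/2$. These values
differ for $m=0$ and for $m=2$.

Hence $T$ is smooth. Identify it with $G$ and write $[Z]=a\alpha+b\beta$.
Then $a+b=10$, and $a^2+b^2=58$ by Lemma \ref{lem:double}. So
$\{a,b\}=\{3,7\}$. The pull-back to $X$ of one of $Q$ and $S^\vee$ is
therefore a globally generated bundle with $c_1=H$ and $c_2=3$. It is spherical
by Lemma \ref{lem:converse}, and Proposition \ref{prop:Y} (2) gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A nodal non-classical Enriques surface is the minimal resolution of a Reye
congruence by Proposition \ref{prop:polarization} and Theorem \ref{thm:Fano}.

Conversely, let $X$ be the minimal resolution of a Reye congruence
$Z=R(\kappa)$. By \eqref{eq:class}, $\omega_X\cong\cO_X$. In particular every
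connected component of $Z$ has even degree. The class of a surface in $G$ is
a non-negative combination of $\alpha$ and $\beta$, and disjoint surfaces have
orthogonal classes. If $Z$ were disconnected, its components would thus have
classes $7\alpha$ and $3\beta$, which have odd degree. So $Z$ is connected.
Lemma \ref{lem:double} gives $12\chi(\cO_X)=70-58=12$. Hence $X$ is a
non-classical Enriques surface.

Let $E$ be the pull-back of $Q$ to $X$. It is spherical by
Lemma \ref{lem:converse}. By Proposition \ref{prop:Y} (2), $X$ contains a
nodal cycle, so it is nodal.

It remains to determine the type of $X$. The Koszul sequence
$$
0\to\cO_G(-3)\to F^*S\to I_Z(1)\to0
$$
and the vanishing of $H^0(F^*S)$ and $H^1(\cO_G(-3))$ show that $Z$ lies in no
hyperplane. The quadratic form $V\otimes\cO_X\to\det E$ given by $\kappa$ is
therefore non-zero. It factors through $E$, by \eqref{eq:datum} and the
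vanishing of $\sigma_\kappa$ on $Z$. Under \eqref{eq:forms} it corresponds to
a non-zero section of $\cEnd(E)/\cO_X$ with trace $\eta$. The last assertion
now follows from Lemma \ref{lem:forms} (2).
\end{proof}

\section{Appendix}

\subsection{Comparison with webs of quadrics}
Over a field of characteristic 0, a web of quadrics is a 4-dimensional
subspace $W\subset\Sym^2V$. Its Reye congruence is the locus where
$W\otimes\cO_G\to\Sym^2Q$ has rank at most 2, with the scheme structure given
by the $3\times3$ minors. The parameters $a,b$ with $ab=2$ below are those of
the Tate--Oort group schemes of order 2, which also govern the liftings of
Enriques surfaces in \cite{L}.

\begin{prop}\label{prop:lift}
Let $R(\kappa)$ be a Reye congruence. Put $A=W(k)$, the ring of Witt vectors,
if $\eta\ne0$, and $A=W(k)[\sqrt2]$ if $\eta=0$. Then $R(\kappa)$ is the
special fibre of an $A$-flat closed subscheme of the Grassmannian over $A$
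whose generic fibre is the Reye congruence of a web of quadrics.
\end{prop}

\begin{proof}
Choose $a,b\in A$ with $ab=2$, such that $a$ reduces to $\eta$ and $b$ reduces
to 0. Let $e_1,\dots,e_4$ be a basis of a free $A$-module lifting $V$, and let
$\mathcal Q$ be the tautological quotient on its Grassmannian $\mathcal G$.
Let $\mathcal N\subset\Sym^2\mathcal Q$ be the subsheaf generated by the
squares of local sections and by $b\Sym^2\mathcal Q$. If $u,v$ is a local
frame of $\mathcal Q$, then $u^2,\,buv,\,v^2$ is a local frame of
$\mathcal N$. On the generic fibre $\mathcal N$ equals $\Sym^2\mathcal Q$.
On the special fibre there is an exact sequence
\begin{equation}\label{eq:N}
0\to\textstyle\bigwedge^2Q\to\mathcal N\otimes_Ak\to F^*Q\to0,
\end{equation}
whose maps are $u\wedge v\mapsto buv$ and $u^2\mapsto F^*u$.

Write $\kappa(e_i)=\sum_{j<l}c_{ijl}\,e_j\wedge e_l$. Choose lifts
$\tilde c_{ijl}\in A$ and put
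$$
w_i=e_i^2+b\sum_{j<l}\tilde c_{ijl}\,e_je_l\qquad(1\le i\le4).
$$
These quadrics define a homomorphism $\cO_{\mathcal G}^{\oplus4}\to\mathcal N$.
Let $\mathcal Z$ be the subscheme defined by its $3\times3$ minors. Its generic
fibre is the Reye congruence of the web spanned by the $w_i$.

On the special fibre, the composite $\cO_G^{\oplus4}\to F^*Q$ is the natural
surjection with kernel $F^*S$. So the minors cut out the zero scheme of the
induced map $F^*S\to\bigwedge^2Q$. For a local section $x=\sum x_ie_i$ of $S$
we have
$$
\sum_ix_i^2w_i=x^2-a\sum_{i<j}x_ix_j\,(be_ie_j)
+\sum_ix_i^2\sum_{j<l}\tilde c_{ijl}\,(be_je_l).
$$
The term $x^2$ maps to zero. Under \eqref{eq:N}, the remaining terms give the
image of $\kappa(x)$ in $\bigwedge^2Q$. Hence the induced map is
$\sigma_\kappa$, and $\mathcal Z\otimes_Ak=R(\kappa)$.

Every component of the determinantal scheme $\mathcal Z$ has codimension at
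most 2 in $\mathcal G$, while its special fibre has codimension 3. So
$\mathcal Z$ is Cohen--Macaulay of codimension 2, and has no component in the
special fibre. It is therefore flat over $A$.
\end{proof}

\subsection{Families of nodal surfaces}

\begin{prop}
There is an open subset $U\subset\mathbb A^{25}$, with a linear function
$\eta$, and a flat family of surfaces with at most rational double points over
$U$, with the following property. The minimal resolutions of the fibres over
$U\cap\{\eta\ne0\}$ are exactly the nodal ordinary Enriques surfaces, and
those over $U\cap\{\eta=0\}$ are exactly the nodal supersingular ones.
In particular, each of these two classes is parametrized by an open subset of
an affine space.
\end{prop}

\begin{proof}
A Reye datum is determined by $\eta$ and by the four vectors
$\kappa(e_i)\in\bigwedge^2V$, and these are arbitrary. So Reye data form a
vector space of dimension 25. Over the open set where $\dim R(\kappa)=2$, the
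schemes $R(\kappa)$ form a flat projective family. Having at most rational
double points is an open condition in such a family. Let $U$ be the resulting
open set, and apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
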